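\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\go}{\mathfrak o}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[A short proof of very strong approximation]
{A short proof of very strong approximation for subvarieties of tori}
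\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a torus over a global field $F$. Liu and Xu proved that, away from
the Archimedean primes, the Brauer-Manin set of a subvariety of $T$ consists of
its rational points, provided $F$ is a function field or $T$ satisfies a rank
condition. We prove this theorem by evaluating cyclic algebras, without
Poitou-Tate duality or descent. Over function fields, the only global inputs are
the reciprocity law and the compactness of $\A_F/F$. Over number fields, we use
ray class fields, a norm argument, and a short proof of the theorem of Liu and
Xu on finite subschemes of tori.
\end{abstract}

\maketitle

\section{Introduction}

An adelic point of a variety over a global field can be rational only if it is
orthogonal to the Brauer group. For some varieties this condition is also
sufficient. Stoll \cite{St} and Poonen and Voloch \cite{PV} studied this
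phenomenon inside abelian varieties. Harari and Voloch studied it on hyperbolic
curves \cite{HV1} and on affine varieties in positive characteristic \cite{HV2}.
Liu and Xu \cite{LX} named it very strong approximation and established it for
subvarieties of certain tori. The purpose of this note is to give a short proof
of their main theorem, in its most general form.

We use the following notation. For a global field $F$, let $\infty_F$ be the set
of its Archimedean primes, which is empty for a function field. At a finite
prime $v$, the completion $F_v$ has valuation ring $\go_v$, maximal ideal
$\mathfrak m_v$ and residue field $\kappa_v$. The letter $S$ denotes a finite set
of primes containing $\infty_F$. We write $\A_F$ for the adeles, $\A_F^S$ for the
adeles without their components in $S$, and $\A_F^\infty$ for $\A_F^{\infty_F}$.
A \emph{variety} is a separated $F$-scheme of finite type, and a
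\emph{subvariety} is a locally closed subscheme. For a variety $X$, put
$\Br(X)=H^2_{\text{\'et}}(X,\G_m)$ and
$$X(\A_F)^{\Br}=\Big\{x\in X(\A_F) : \sum_v\inv_v\alpha(x_v)=0
\text{ for all }\alpha\in\Br(X)\Big\}.$$
This set contains $X(F)$ by the reciprocity law.

\begin{definition}[\cite{LX}, Definition 1.1]
A variety $X$ has \emph{very strong approximation off $S$} if the projection of
$X(\A_F)^{\Br}$ to $X(\A_F^S)$ has image $X(F)$.
\end{definition}

For a torus $T$ over $F$ and a field $k\supseteq F$, let $\rank_k T$ be the rank
of the group of characters of $T$ defined over $k$. Here is the main theorem.

\begin{thm}[Corollary \ref{sub}]\label{main}
Let $T$ be a torus over a global field $F$. Assume that
\begin{enumerate}
\item $F$ is a function field, or
\item $F$ is a number field and $\rank_F T=\sum_{v\in\infty_F}\rank_{F_v}T$.
\end{enumerate}
Then every subvariety of $T$ has very strong approximation off every finite set
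$S\supseteq\infty_F$.
\end{thm}

This is \cite{LX}, Corollary 3.6. Case (2) includes split tori over $\Q$ and over
imaginary quadratic fields, so it contains \cite{LX}, Theorem 1.2.

The proof in \cite{LX} rests on two exact sequences of Poitou-Tate type, one over
function fields and one, due to Harari \cite{H}, over number fields. It also uses
the finiteness of class numbers of tori and a comparison of adelic groups with
their profinite completions. Over number fields, Corwin and Schlank \cite{CS}
argue instead with finite abelian descent. They use Borel's finiteness theorem,
and return to the Brauer group through a comparison theorem of Harpaz and Schlank
in \'etale homotopy theory. None of these results is needed here.

In Case (1) the group structure of $T$ plays no role.

\begin{thm}[Proposition \ref{affine}]
If $X$ is an affine variety over a global function field $F$, then
$X(\A_F)^{\Br}=X(F)$.
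\end{thm}

This statement is essentially due to Harari and Voloch \cite{HV2}, who work with
descent along torsors of exponent $p$. The use of Artin-Schreier classes is their
idea. We evaluate Brauer classes directly and conclude by a pigeonhole argument,
adapted from the proof of Theorem 4.1.4 in Tate's thesis \cite{T1}. Only
unramified symbols have to be computed. No residue formula, duality on the curve
or comparison of obstructions is involved.

In Case (2), ray class characters settle the split case at once. For a general
torus, a norm argument shows that some power of a Brauer-Manin point is rational.
The point then lies on a finite subscheme, and the following result applies.

\begin{thm}[Theorem \ref{finite}]
Let $Z$ be a finite subscheme of a torus $T$ over a number field $F$. A point of
$Z(\A_F^S)$ which lies in the closure of $T(F)$ in $T(\A_F^S)$ belongs to $Z(F)$.
\end{thm}

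This is \cite{LX}, Theorem 5.7, found independently by C.-L. Sun (see \cite{LX},
\S 1). Our proof keeps the density count of Stoll (\cite{St}, Theorem 3.11), which
\cite{LX} also follows. An elementary lemma of Schinzel replaces the Selmer
groups, the Tate-Shafarevich groups and the cohomological estimates of
\cite{LX}, \S 5.

The last section explains why we do not reprove the application to the
Harari-Voloch conjecture given in \cite{LX}: it needs an additional hypothesis.

\section{Cyclic algebras and adelic points}\label{cyclic}

In this section we find what orthogonality to cyclic algebras says about an
adelic point.

\subsection{Cyclic algebras}
Let $Y$ be a scheme, $\chi\in H^1(Y,\Q/\Z)$ and $u\in\cO(Y)^\times$. The class
$(\chi,u)\in\Br(Y)$ is the cup product of $u$ with the image of $\chi$ in
$H^2(Y,\Z)$. It is bilinear and commutes with pull-back. We use the following
classical facts.
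\begin{itemize}
\item[(A)] If $\alpha\in\Br(F)$, then $\sum_v\inv_v\alpha=0$ (\cite{T2}, \S 10).

\item[(B)] If $v$ is finite, $\chi\in H^1(F_v,\Q/\Z)$ is unramified and
$u\in F_v^\times$, then $\inv_v(\chi,u)=v(u)\,\chi(\mathrm{Frob}_v)$
(\cite{Se}, XIII, \S 4 and XIV, \S 1).

\item[(C)] Let $F$ be a number field and let
$\theta:\A_F^\times/F^\times\to\Q/\Z$ be a homomorphism whose kernel is open of
finite index. Then there is $\chi\in H^1(F,\Q/\Z)$ such that
$\theta(y)=\sum_v\inv_v(\chi,y_v)$ for all $y\in\A_F^\times$. This is the
existence of class fields, with the Artin map written as a product of local
symbols (\cite{T2}, \S\S 5, 6, 10).

\item[(D)] Let $L/F$ be a finite separable extension, $X$ a variety over $F$,
$\beta\in\Br(X_L)$ and $x_v\in X(F_v)$. Then
$$\inv_v\big((\cores_{L/F}\beta)(x_v)\big)=\sum_{w\mid v}\inv_w\beta(x_v).$$
Indeed, corestriction commutes with base change (\cite{CTS}, \S 3.8) and
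preserves local invariants (\cite{Se}, XI, \S 2).
\end{itemize}

\subsection{Application to function fields}
Let $F$ be a global field of characteristic $p$. A regular function $a$ on an
$F$-scheme defines, through the equation $z^p-z=a$, a class $\chi_a$ with
coefficients in $\F_p=\frac1p\Z/\Z$. Put $[a,b)=(\chi_a,b)$. This symbol is
additive in $a$. If $a\in\go_v$ has reduction $\bar a$, then $\chi_a$ is
unramified and Frobenius sends $z$ to $z+\Tr_{\kappa_v/\F_p}(\bar a)$. So (B) gives
\begin{equation}\label{unr}
\inv_v[a,b)=\tfrac1p\,v(b)\Tr_{\kappa_v/\F_p}(\bar a)
\qquad(a\in\go_v,\ b\in F_v^\times).
\end{equation}

\begin{lem}\label{add}
Let $x\in\A_F$ satisfy $\sum_v\inv_v[ax_v,b)=0$ for all $a\in F$ and
$b\in F^\times$. Then $x\in F$.
\end{lem}

\begin{proof}
It suffices to show that, for any two primes $v_1,v_2$, the components $x_{v_1}$
and $x_{v_2}$ are the same element of $F$. Choose $b\in F^\times$ with
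$v_1(b)=v_2(b)=1$, and consider the homomorphism
$$\psi:\A_F\to\Q/\Z,\qquad \psi(y)=\sum_v\inv_v[y_v,b).$$
By \eqref{unr}, the sum is finite, $\psi$ vanishes on the open subgroup
$\prod_{v(b)=0}\go_v\times\prod_{v(b)\ne0}\mathfrak m_v$, and $\psi$ is non-zero
on each of the factors $F_{v_1}$ and $F_{v_2}$. By (A), $\psi(F)=0$.

Since $\A_F/F$ is compact, we can write $\A_F=F+C$ with $C$ compact. The subgroup
$$U=\{y\in\A_F:\psi(yC)=0\}$$
is open, because $\ker\psi$ is open and $C$ is compact. Hence $\A_F/(F+U)$ is
finite. As $F$ is infinite, the additive map $F\to\A_F/(F+U)$, $a\mapsto ax$, is
not injective. Thus there are $a\in F^\times$ and $c\in F$ with $y:=ax-c\in U$.

Now $\psi(yC)=0$, and $\psi(yF)=0$ by the hypothesis and (A). Therefore $\psi$
vanishes on the ideal $y\A_F$. If $y_{v_i}$ were non-zero, this ideal would
contain $F_{v_i}$. So $y_{v_1}=y_{v_2}=0$, that is, $x_{v_1}=x_{v_2}=c/a$.
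\end{proof}

\begin{prop}\label{affine}
If $X$ is an affine variety over a global function field $F$, then
$X(\A_F)^{\Br}=X(F)$.
\end{prop}

\begin{proof}
Let $x\in X(\A_F)^{\Br}$ and $f\in\cO(X)$. The point $x$ is orthogonal to the
classes $[af,b)\in\Br(X)$ for $a\in F$ and $b\in F^\times$, so $f(x)\in F$ by
Lemma \ref{add}. Thus the homomorphism $\cO(X)\to\A_F$ defining $x$ takes its
values in $F$.
\end{proof}

\subsection{Application to number fields}

\begin{prop}\label{mult}
Let $T$ be a torus over a number field $F$, split by a finite extension $L$, and
let $x\in T(\A_F)^{\Br}$. Then the image of $x$ in $T(\A_L^\infty)$ lies in the
closure of $T(L)$.
\end{prop}

\begin{proof}
Write $T_L=\G_m^d$, let $t$ be one of the coordinates, and put
$y=t(x)\in\A_L^\times$. For $\chi\in H^1(L,\Q/\Z)$, the point $x$ is orthogonal to
$\cores_{L/F}(\chi,t)$. By (D), this means that $\sum_w\inv_w(\chi,y_w)=0$.

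Let $U$ be an open subgroup of $(\A_L^\infty)^\times$. The group
$(\A_L^\infty)^\times/L^\times U$ is finite, since the class number of $L$ is. By
(C), all of its characters vanish on $y$. So the finite part of $y$ lies in
$L^\times U$. As the subgroups $U$ form a basis of neighborhoods of $1$, it lies
in the closure of $L^\times$.
\end{proof}

\section{Finite subschemes of tori}\label{zero}

In this section $F$ and $L$ are number fields. The proof of Theorem \ref{main}
uses it only for non-split tori. We write $\mu(L)$ for the group of roots of
unity in $L$.

The first lemma is a case of a theorem of Schinzel (\cite{Sc}, Theorem 2). Its
short proof is also known; as far as we know, it goes back to W\'ojcik and Lenstra.

\begin{lem}\label{schinzel}
Let $r=\#\mu(L)$. If $b\in L^\times$ is an $n$-th power in $L(\mu_n)$, then $b^r$
is an $n$-th power in $L$.
\end{lem}

\begin{proof}
Write $b=\beta^n$ with $\beta\in L(\mu_n)$, and let $d\mid n$ be the order of $b$
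in $L^\times/L^{\times n}$. Let $\sigma$ be an element of the abelian group
$\Gal(L(\mu_n)/L)$, acting on $\mu_n$ as the $k$-th power. Any $\tau$ in this
group multiplies $\beta$ by some $\zeta\in\mu_n$, hence multiplies both $\beta^k$
and $\sigma\beta$ by $\zeta^k$. So $\beta^k/\sigma\beta$ lies in $L$. Its $n$-th
power is $b^{k-1}$, whence $d\mid k-1$. Thus every $\sigma$ acts trivially on
$\mu_d$, and $d\mid r$.
\end{proof}

\begin{prop}\label{values}
Let $S\supseteq\infty_L$ be a finite set of primes of $L$, and let $y$ lie in the
closure of $L^\times$ in $(\A_L^S)^\times$. If all the components of $y$ belong
to a finite set $B\subset L^\times$, then $y\in L^\times$.
\end{prop}

\begin{proof}
The subgroup $O=\prod_{w\notin S}\go_w^\times$ is open and profinite, and
$E=L^\times\cap O$ is the group of $S$-units. After dividing $y$ and $B$ by an
element of $L^\times\cap yO$, we may assume that $y\in O$. Then $y$ lies in the
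closure of $E$. By compactness, $y$ is the image of an element $\xi$ of the
profinite completion $\widehat E$. Since $E$ is finitely generated,
$\widehat E\cong\mu(L)\times\widehat\Z^s$ for some $s$. We show that $\xi\in E$.

Put $c=\#\mu(L)\cdot(\#B)!$. We claim that for each $n\ge1$ there are $e\in E$ and
$z\in B$ with
\begin{equation}\label{claim}
\xi\in e\widehat E^{\,n}\qquad\text{and}\qquad(e/z)^c\in L^{\times n}.
\end{equation}
Choose $e$ satisfying the first condition, and let $K=L(\mu_n)$. For $z\in B$, the
field $K_z=K(\sqrt[n]{e/z})$ is cyclic over $K$, and its degree $d_z$ is the order
of $e/z$ in $K^\times/K^{\times n}$. If $w\notin S$ and $y_w=z$, then
$e/z\in L_w^{\times n}$, so the primes of $K$ above $w$ split completely in $K_z$.
Thus almost every prime of $K$ splits completely in some $K_z$. The primes which
split completely in $K_z$ have Dirichlet density $1/d_z$, so
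$\sum_{z\in B}1/d_z\ge1$. Hence $d_z\le\#B$ for some $z$. For this $z$, the element
$(e/z)^{(\#B)!}$ is an $n$-th power in $K$, and Lemma \ref{schinzel} gives
\eqref{claim}.

Some $z\in B$ occurs in \eqref{claim} for infinitely many of the integers $n=k!$,
and therefore serves for every $n$. For $w\notin S$, the integer $c\,w(z)$ is then
divisible by every $n$, so $z\in E$. As $E\cap L^{\times n}=E^n$, we deduce from
\eqref{claim} that
$$(\xi/z)^c\in\bigcap_n\widehat E^{\,n}=\{1\}.$$
The torsion subgroup of $\widehat E$ is $\mu(L)$, so $\xi\in z\mu(L)\subseteq E$.
\end{proof}

\begin{thm}\label{finite}
Let $Z$ be a finite subscheme of a torus $T$ over $F$. If $x\in Z(\A_F^S)$ lies in
the closure of $T(F)$ in $T(\A_F^S)$, then $x\in Z(F)$.
\end{thm}

\begin{proof}
Choose a finite Galois extension $L/F$ such that $T_L\cong\G_m^d$ and all points
of $Z_L$ are $L$-rational. Let $S'$ be the set of primes of $L$ above $S$. For
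each coordinate $t$ on $\G_m^d$, the element $t(x)$ lies in the closure of
$L^\times$ in $(\A_L^{S'})^\times$. Its components belong to the finite set
$t(Z(L))$, because $Z(L_w)=Z(L)$ for all $w$. By Proposition \ref{values},
$x\in T(L)$. Being fixed by $\Gal(L/F)$, the point $x$ lies in $T(F)$, and it
satisfies the equations of $Z$.
\end{proof}

\section{Very strong approximation for subvarieties of tori}

We treat the torus itself first.

\begin{thm}\label{torus}
Let $T$ be as in Theorem \ref{main}. Then $T$ has very strong approximation off
$\infty_F$.
\end{thm}

\begin{proof}
Case (1) is contained in Proposition \ref{affine}. In Case (2), let $L/F$ be a
Galois extension of degree $n$ which splits $T$, with Galois group $G$, and let
$M$ be the character group of $T_L$. We work in the topological group
$$J=T(\A_L^\infty)=\Hom\big(M,(\A_L^\infty)^\times\big).$$
The group $G$ acts continuously on $J$ and fixes the subgroup $T(\A_F^\infty)$
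pointwise.

We first check that $T(F)=\Hom_G(M,L^\times)$ is closed in $J$, by the rank
computation of Shyr \cite{Sh}. Let $E$ be the unit group of $L$. Then $T(F)$ meets
the open subgroup $\Hom(M,\prod_w\go_w^\times)$ in the finitely generated group
$\Hom_G(M,E)$. Dirichlet's unit theorem gives an isomorphism of $G$-modules
$$(E\otimes\R)\oplus\R\cong\bigoplus_{v\in\infty_F}\R[G/G_v],$$
where $G_v$ is a decomposition group at $v$. Applying $\Hom_G(M,-)$ and taking
dimensions, we get
$$\rank\Hom_G(M,E)+\rank M^G=\sum_{v\in\infty_F}\rank M^{G_v}.$$
The hypothesis thus says that $\Hom_G(M,E)$ is finite. So $T(F)$ is a discrete
subgroup of $J$, and is therefore closed.

Now let $x\in J$ be the image of a point of $T(\A_F)^{\Br}$. By Proposition
\ref{mult}, $x$ lies in the closure of $T(L)$. If $T$ is split, we may take $L=F$
and we are done. In general, the continuous map
$$N:J\to J,\qquad N(y)=\prod_{\sigma\in G}\sigma(y)$$
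sends $T(L)$ into the closed subgroup $T(F)$. Hence $x^n=N(x)$ is a point $a$ of
$T(F)$. Theorem \ref{finite}, applied over $L$ to the fiber above $a$ of the
$n$-th power map of $T_L$, gives $x\in T(L)$. Since $G$ fixes $x$, we conclude
that $x\in T(F)$.
\end{proof}

\begin{cor}\label{sub}
Let $T$ be as in Theorem \ref{main}. Every subvariety $X$ of $T$ has very strong
approximation off every finite set $S\supseteq\infty_F$.
\end{cor}

\begin{proof}
Let $x\in X(\A_F)^{\Br}$. By functoriality its image lies in $T(\A_F)^{\Br}$, so
there is $a\in T(F)$ with $x_v=a$ for all finite $v$. The open and closed
conditions defining $X$ in $T$ can be tested over an extension field. As
$a\in X(F_v)$, it follows that $a\in X(F)$. The map $X(\A_F^S)\to T(\A_F^S)$ is
injective, so the projection of $x$ to $X(\A_F^S)$ is $a$. The reverse inclusion
follows from (A).
\end{proof}

\begin{rem}
The existence of class fields enters only in Proposition \ref{mult}. It also
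underlies the duality theorems used in \cite{LX}, and it cannot be avoided: for
$\G_m$ over an imaginary quadratic field $F$, Theorem \ref{torus} says that the
Artin map is injective on $(\A_F^\infty)^\times/F^\times$. For split tori over
$\Q$, cyclotomic fields suffice.
\end{rem}

\section{On the conjecture of Harari and Voloch}

Let $X\subset\mathbf P^1_F$ be a hyperbolic open subcurve over a global function
field. By Proposition \ref{affine}, it has very strong approximation off every
$S$. The conjecture of Harari and Voloch \cite{HV1} concerns a stronger property.
It uses only the group $B_S(X)$ of Brauer classes which become constant over $F_v$
for each $v\in S$. Theorem 1.4 of \cite{LX} asserts that
$X(F)=X(\A_F^S)^{B_S(X)}$ for all such $X$ and $S$. The right-hand side is closed
in $X(\A_F^S)$, so the following example shows that this can fail. The sequence
used is taken from the last example of \cite{Sun}, \S 4.

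\begin{example}
Let $F=\F_p(t)$, $X=\mathbf P^1_F\setminus\{0,1,\infty\}$, and let $S$ consist of
the primes $t=0,1,\infty$. Put $x_n=t^{p^{n!}}\in X(F)$. Both $x_n$ and
$1-x_n=(1-t)^{p^{n!}}$ are $S$-units. So all the $x_n$ lie in
$$\prod_{v\notin S}\{u\in\go_v^\times:1-u\in\go_v^\times\}\subset X(\A_F^S),$$
a compact set on which the adelic topology is the product topology. In $F_v$, the
sequence $x_n$ converges to the root of unity $\omega_v$ congruent to $t$ modulo
$\mathfrak m_v$. If the limit $(\omega_v)_{v\notin S}$ were rational, it would be
a constant $c\in\F_p$, and $t-c$ would vanish at every $v\notin S$. This is
absurd, so $X(F)$ is not closed in $X(\A_F^S)$.
\end{example}

The argument in \cite{LX} applies Theorem 1 of \cite{Sun}. That theorem excludes
curves defined over $\overline{\F}_p$, such as the line $u+u'=1$ in $\G_m^2$. This
has no effect on Theorem \ref{main}.

\end{document}
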